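\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\A}{\mathcal A}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mdol}{\mathcal M_{\mathrm{Dol}}}
\newcommand{\Hy}{\mathbb H^1}
\newcommand{\Hb}{\overline{\mathbb H^1}}

\begin{document}

\title[A short proof of the Kodaira-Spencer formulas]{A Short Proof of the Kodaira-Spencer Formulas for the Hitchin-Simpson Correspondence}
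\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Sun and Zuo computed the holomorphic and anti-holomorphic derivatives of the Higgs bundle attached to a fixed local system on a varying compact Riemann surface. We obtain their theorem by applying the product rule once to a closed formula for Simpson's operator $\db+\theta$. Their differential equation for the variation of the harmonic metric then appears as a cocycle condition. One integration by parts gives their second theorem, that a graded Higgs bundle with non-zero anti-holomorphic derivative deforms to non-nilpotent ones. It also gives a first-order version for every nilpotent Higgs bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hitchin-Simpson correspondence in a family}
On a compact Riemann surface, harmonic metrics match semisimple flat bundles with polystable Higgs bundles of degree zero. This is the Hitchin-Simpson correspondence \cite{Cor,Don,Hit87,Sim92}. The flat side depends only on the topology of the surface, while the Higgs side depends on its complex structure.

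Let $\mathcal X\to S$ be a smooth projective family of curves of genus at least two over a germ $(S,0)$, with Kodaira-Spencer map $\rho_{KS}:T_0S\to H^1(X_0,T_{X_0})$. Fix a semisimple flat $\mathrm{SL}(n,\mathbb C)$ bundle $(E,D)$ on the underlying surface and apply the correspondence on each fiber. The result is a section
$$\sigma:S\to\Mdol(\mathcal X/S)$$
of Simpson's relative Dolbeault moduli space \cite{Sim94}. Hu, Sun and Zuo \cite{HSZ} call it the \textbf{isomonodromic deformation} of the Higgs bundle $\sigma(0)=(E,\db,\theta)$.

\subsection{Derivatives of $\sigma$ and the first main result}
The section $\sigma$ need not be holomorphic, so its differential has two parts.

\begin{quest}
How are these two parts expressed through data on $X_0$?
\end{quest}

\noindent\textbf{Setup:} Let $h_0$ be a harmonic metric on $X_0$, with Chern connection $\p+\db$ and adjoint $*$. Fix $\p/\p t\in T_0S$ and a representative $\eta\in\A^{0,1}(T_{X_0})$ of $\rho_{KS}(\p/\p t)$. Contraction with $\theta$ defines a map
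$$\theta_*:H^1(X_0,T_{X_0})\to\Hy:=\Hy(X_0,(\End E,\operatorname{ad}\theta)),\qquad[\eta]\mapsto[\eta(\theta)],$$
and $\theta_*\circ\rho_{KS}$ is the \textbf{non-abelian Kodaira-Spencer map} (see \cite{Chen,HSZ}).

\medskip
The answer is the following theorem, which is \cite[Theorem A]{HSZ}.

\begin{thmx}[=Theorem~\ref{main1}]\label{thmA}
(i) The equation
\begin{equation}\label{pde}
\db\p g+[\theta,[\theta^*,g]]=-2\,\p(\eta(\theta))
\end{equation}
has exactly one solution $g\in\A^0(\End E)$ that is $L^2$-orthogonal to the flat endomorphisms. For stable $\sigma(0)$, this is its only trace-free solution. The \textbf{holomorphic derivative} of $\sigma$ is
$$\Phi^{1,0}_{KS}(\p/\p t)=[(-\half\p g,\,-\half[\theta^*,g],\,\eta)].$$
(ii) The \textbf{anti-holomorphic derivative} of $\sigma$ is
$$\Phi^{0,1}_{KS}(\p/\p t)=[\bar\eta(\theta^*)]=\overline{\theta_*\circ\rho_{KS}(\p/\p t)}.$$
\end{thmx}

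The classes and the conjugation have the same meaning as in \cite{HSZ}, recalled in Sections~\ref{tangent} and~\ref{classes}. As there, they are read as tangent vectors at smooth points of the moduli space. The identities themselves hold for every polystable $\sigma(0)$.

The proof in \cite{HSZ} (see also the revised version \cite{HSZ2}) follows the first variation of the harmonic metric through several computations. It expands the Higgs field in a moving frame, linearizes the harmonic map equation on flat sections, and rewrites both results with the Chern connection. It also needs a separate expansion of the Dolbeault operator. The first variation was studied earlier by To\v si\'c \cite{Tos}, in connection with the energy of harmonic maps. Collier, Toulisse and Wentworth \cite[Theorem B]{CTW} obtain the holomorphicity criterion contained in (ii) in their study of a Hermitian form and a horizontal distribution on the joint moduli space. Hitchin \cite{Hit26} builds the complex structure of that space from the energy and a symplectic connection. Hu, Sun, Yang and Zuo \cite{HSYZ} carry the expansions to higher order and the criterion to higher dimension.

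We also vary the metric, but we keep the Dolbeault operator and the Higgs field together. Let $\pi$ be the projection onto the $(0,1)$-forms of any complex structure, and let $h=h_0(e^u\cdot,\cdot)$ be any metric. The sum of the associated Dolbeault operator and Higgs field is exactly
\begin{equation}\label{intro}
\half D+(\pi-\half)\circ e^{-u}\circ D^{h_0}\circ e^{u},
\end{equation}
where $D^{h_0}$ is the $h_0$-adjoint of $D$. This is a form of Simpson's identity $D''=\frac12(D+D^c)$ from \cite[\S1]{Sim92}. Along an isomonodromic deformation both connections in \eqref{intro} are constant, so the product rule gives the two derivatives of $\sigma$ at once. Their cocycle conditions supply the rest: one is \eqref{pde}, and the other identifies the harmonic representative needed in (ii).

This use of \eqref{intro} is our simplification. It replaces all the computations of \cite{HSZ} listed above, and it involves neither the energy nor a metric or symplectic form on the moduli space. The same formula provides the linearization needed to prove that the harmonic metric is differentiable in $t$, so we include that proof. Our analytic inputs are the Corlette-Donaldson theorem, Stokes' theorem, and the implicit function theorem for an elliptic operator.

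\subsection{Nilpotent Higgs bundles and the second main result}
A Higgs bundle is \textbf{graded} if $E=\bigoplus E^p$ holomorphically, with $\theta(E^p)\subset E^{p-1}\otimes\Omega^1_{X_0}$. Such a Higgs field is nilpotent. Let $\theta_t$ be the Higgs field of $\sigma$ along a disc tangent to $\p/\p t$.

\begin{thmx}[=Theorem~\ref{main2}]\label{thmB}
Suppose that $\theta$ is nilpotent and $\Phi^{0,1}_{KS}(\p/\p t)\neq0$. Then
$$\tr(\theta_t^2)=t\,q_1+\bar t\,q_2+O(|t|^2)\qquad\text{with }q_2\neq0.$$
If $\sigma(0)$ is graded, then $q_1=0$, and $\theta_t$ is non-nilpotent for all small $t\ne0$.
\end{thmx}

The graded case is \cite[Theorem C]{HSZ}. The general case is a first-order form of \cite[Conjecture D]{HSZ}; Remark~\ref{last} states its exact scope. In the other direction, Hu, Shi and Zuo \cite{HShZ} prove that nilpotency persists along subvarieties on which $\sigma$ is holomorphic.

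\section{Preliminaries}
Brackets of forms are graded commutators, and operators on $E$ act on $\End E$ by commutator. The adjoint conjugates the form part, so that $(A\,dz)^*=A^*d\bar z$. All integrals are over $X_0$, on which we fix an area form $\omega_0$.

\subsection{Harmonic metric and adjoint connection}
A Hermitian metric $h$ on $E$ splits $D=\nabla_h+\psi_h$ into a unitary connection and a self-adjoint $1$-form. The self-adjoint part of $D^2=0$ is $\nabla_h\psi_h=0$. The \textbf{adjoint connection} $D^h:=\nabla_h-\psi_h$ is characterized by $d\,h(s,s')=h(D^hs,s')+h(s,Ds')$. Hence, for $u=u^*$,
\begin{equation}\label{adj}
h=h_0(e^u\cdot,\cdot)\quad\Longrightarrow\quad D^h=e^{-u}\circ D^{h_0}\circ e^u.
\end{equation}

Given a complex structure, the \textbf{pair associated with $h$} is $(\nabla_h^{0,1},\psi_h^{1,0})$. The metric is \textbf{harmonic} if this pair is a Higgs bundle, that is, if $\nabla_h^{0,1}\psi_h^{1,0}=0$. That Higgs bundle is the image of $(E,D)$ under the correspondence.

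\begin{theorem*}[Corlette \cite{Cor}, Donaldson \cite{Don}]
On a compact Riemann surface, every semisimple flat bundle has a harmonic metric, unique up to flat automorphisms. With this metric it is an orthogonal sum of irreducible flat bundles.
\end{theorem*}

\subsection{Integration by parts}
For the harmonic metric $h_0$ on $X_0$, write $\nabla_{h_0}=\nabla=\p+\db$ and $\psi_{h_0}=\theta+\theta^*$. We use the operators of \cite[\S1]{Sim92},
$$D''=\db+\theta,\qquad D'=\p+\theta^*.$$
(In \cite{HSZ} these symbols denote the type components of $D$ instead.) The squares of $D'$, $D''$ and $D=D'+D''$ vanish, so $D'D''=-D''D'$.

For $c\in\A^1(\End E)$ put $c^\dagger:=(c^{0,1})^*-(c^{1,0})^*$. For $u\in\A^0(\End E)$, the definitions give
\begin{equation}\label{dag}
c^{\dagger\dagger}=-c,\qquad(D''u)^\dagger=D'(u^*),\qquad D'(c^\dagger)=-(D''c)^*.
\end{equation}
The $L^2$ norm is $\|c\|^2=i\int\tr(c^\dagger\wedge c)$. By Stokes' theorem,
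\begin{equation}\label{stokes}
\int\tr(c\wedge D''u)=\int\tr(D''c\cdot u),
\end{equation}
and the same holds for $D'$. Together, \eqref{dag} and \eqref{stokes} give
\begin{equation}\label{pos}
\|D'u\|^2=i\int\tr(D''D'u\cdot u^*)=\|D''u\|^2.
\end{equation}
Since $D''D'=D''D$, it follows that
\begin{equation}\label{ker}
D''D'u=0\iff D'u=D''u=0\iff Du=0.
\end{equation}

\subsection{Tangent spaces of $\Mdol(X_0)$}\label{tangent}
The Dolbeault models of the holomorphic and anti-holomorphic tangent spaces are the spaces of $1$-forms
$$\Hy=\ker D''/\operatorname{im}D'',\qquad\Hb=\ker D'/\operatorname{im}D'.$$
For $\mathrm{SL}(n,\mathbb C)$ one takes their trace-free summands. By \eqref{dag}, the rule $\overline{[c]}:=[c^\dagger]$ defines an antilinear bijection $\Hy\to\Hb$. This is the \textbf{conjugation} in Theorem~\ref{thmA}, as in \cite[\S3.3]{HSZ}.

A $1$-form is \textbf{harmonic} if both $D'$ and $D''$ kill it. By \eqref{ker}, a class contains at most one harmonic form. The form $\eta(\theta)$ is $D''$-closed, because $\theta$ and $\eta(\theta)$ are locally multiples of the same endomorphism. Also $\eta(\theta)^\dagger=\bar\eta(\theta^*)$.

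\section{Deformation classes of a Higgs bundle}
This section sets up the classes that occur in Theorem~\ref{thmA}. It does not use isomonodromy. We write $O(2)$ for terms of order at least two in the small tensors $\mu,c,u$ and their derivatives.

\subsection{Deformation of the Riemann surface}
A small $\mu\in\A^{0,1}(T_{X_0})$ and its conjugate $\bar\mu$ act on $1$-forms by contraction. Let $X_\mu$ be the Riemann surface whose $(1,0)$-forms are spanned by $dz-\mu(dz)$. The projection $\pi_\mu$ onto its $(0,1)$-forms kills this form and fixes its conjugate, so
\begin{equation}\label{pi}
\pi_\mu=\pi_0+\mu-\bar\mu+O(2).
\end{equation}

The family $\mathcal X/S$ and the section $\sigma$ are pulled back from the Kuranishi family of $X_0$, whose base is smooth. We may therefore work over a disc tangent to $\p/\p t$. In a suitable smooth trivialization the fibers are $X_t=X_{\mu_t}$, with $\mu_t=t\eta+O(|t|^2)$.

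\subsection{Deformation classes of a smooth family}\label{classes}
Consider a pair consisting of a Dolbeault operator on $E$ and an $\End E$-valued $(1,0)$-form over $X_\mu$. It can be written as
\begin{equation}\label{coord}
\db_\mu=\pi_\mu\circ(\nabla+c^{0,1}),\qquad\theta_\mu=(1-\mu)(\theta+c^{1,0})
\end{equation}
for a unique $c\in\A^1(\End E)$, whose types are taken on $X_0$. We call $c$ the \textbf{coordinate} of the pair. The coordinates $(c,\mu)$ are holomorphic: if they depend holomorphically on $t$, then so do $\theta_\mu$ and the Cauchy-Riemann operator $\nabla_{\bar z}+\mu^z_{\bar z}\nabla_z+c_{\bar z}$.

From \eqref{pi} and \eqref{coord} we get
\begin{align}
\db_\mu+\theta_\mu&=D''+\mu\circ(\p-\theta)-\bar\mu\circ\db+c+O(2),\label{sum}\\
\db_\mu\theta_\mu&=\nabla\theta_\mu+[c^{0,1},\theta_\mu]=D''c-\p(\mu(\theta))+O(2).\label{higgs}
\end{align}
The first equality in \eqref{higgs} holds because a curve has no $(2,0)$-forms.

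Now take a smooth family of Higgs bundles on the $X_t$ through $(E,\db,\theta)$, with coordinate $c_t=ta+\bar tb+O(|t|^2)$. The coefficients of $t$ and $\bar t$ in \eqref{higgs} give the \textbf{cocycle conditions}
\begin{equation}\label{cocycle}
D''a=\p(\eta(\theta)),\qquad D''b=0.
\end{equation}
By \eqref{sum}, the gauge transformation $\exp(tv+\bar tw)$ adds $D''v$ to $a$ and $D''w$ to $b$. So only the classes of $a$ and $b$ modulo $\operatorname{im}D''$ matter.

\begin{definition}[{cf.\ \cite[\S\S3.2--3.3]{HSZ}}]\label{def}
The \textbf{holomorphic derivative} of the family is the deformation class $[(a^{1,0},a^{0,1},\eta)]$ over $\p/\p t$. The $\bar t$-derivative is the vertical class $[b]\in\Hy$. Its harmonic representative defines a class in $\Hb$, which is the \textbf{anti-holomorphic derivative}.
\end{definition}

\section{Derivatives of the isomonodromic deformation}

\subsection{A closed formula and the Kodaira-Spencer maps}
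The computation behind Theorem~\ref{thmA} is the following. The metric in it need not be harmonic.

\begin{proposition}\label{key}
The pair on $X_\mu$ associated with $h=h_0(e^u\cdot,\cdot)$ has coordinate
$$c=\bar\mu(\theta^*)+\half(D''u-D'u)+O(2).$$
\end{proposition}

\begin{proof}
Since $\nabla_h=\frac12(D+D^h)$ and $\psi_h=\frac12(D-D^h)$, formula \eqref{adj} gives
$$\db_\mu+\theta_\mu=\pi_\mu\nabla_h+(1-\pi_\mu)\psi_h=\half D+(\pi_\mu-\half)\circ e^{-u}\circ D^{h_0}\circ e^u.$$
By \eqref{pi} and the product rule, this equals
$$D''+(\mu-\bar\mu)\circ D^{h_0}+(\pi_0-\half)(D^{h_0}u)+O(2).$$
The type decomposition of $D^{h_0}$ is $(\p-\theta)+(\db-\theta^*)$. So the two linear terms are
$$\mu\circ(\p-\theta)-\bar\mu\circ\db+\bar\mu(\theta^*)\qquad\text{and}\qquad\half(D''u-D'u).$$
Now compare with \eqref{sum}.
\end{proof}

The next lemma is standard, and is taken for granted in \cite{HSZ}. The argument goes back to Eells and Lemaire \cite{EL}; see \cite{Tos,CTW} for the present setting.

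\begin{lemma}\label{smooth}
For small $t$ there is a smooth family of trace-free endomorphisms $u_t=u_t^*$, with $u_0=0$, such that $h_t=h_0(e^{u_t}\cdot,\cdot)$ is harmonic on $X_t$.
\end{lemma}

\begin{proof}
We first work on one irreducible orthogonal summand of $(E,D)$. Let $B^k$ be the H\"older space of $C^{k,1/2}$ self-adjoint endomorphisms with $\int\tr(u)\,\omega_0=0$. Let $G(t,u)$ be the $2$-form \eqref{higgs} for the pair on $X_t$ associated with $h=h_0(e^u\cdot,\cdot)$. Its trace is exact, and it is $h$-skew-adjoint because $\nabla_h\psi_h=0$. Therefore
$$(t,u)\mapsto i\,e^{u/2}G(t,u)\,e^{-u/2}/\omega_0$$
is a smooth map from a neighborhood of the origin in $\mathbb C\times B^{k+2}$ to $B^k$.

By \eqref{higgs} and Proposition~\ref{key}, its $u$-derivative at the origin is $u\mapsto-\frac i2D''D'u/\omega_0$. This elliptic operator is symmetric by \eqref{pos}. It is injective on $B^{k+2}$ by \eqref{ker} and Schur's lemma, so it is an isomorphism onto $B^k$. The implicit function theorem and elliptic regularity give a smooth family $u_t$ with $G(t,u_t)=0$.

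Take the direct sum over the summands. Then $\tr\psi_{h_t}=-\frac12d\tr u_t$ by \eqref{adj}. Thus $\tr u_t$ is a harmonic function on $X_t$ with mean zero, and it vanishes.
\end{proof}

\begin{theorem}\label{main1}
Equation \eqref{pde} has a solution $g$, unique up to adding a flat endomorphism. For any solution:\\
(i) $\Phi_{KS}^{1,0}(\p/\p t)=[(-\half\p g,-\half[\theta^*,g],\eta)]$;\\
(ii) the form $\gamma:=\eta(\theta)-\half D''g$ is the harmonic representative of $\theta_*[\eta]$, and $\gamma^\dagger$ is the harmonic representative of the $\bar t$-derivative of $\sigma$. In particular,
$$\Phi^{0,1}_{KS}(\p/\p t)=[\gamma^\dagger]=[\bar\eta(\theta^*)]=\overline{\theta_*[\eta]}\in\Hb.$$
\end{theorem}

\begin{proof}
Since $u_t$ is self-adjoint, $u_t=tg+\bar tg^*+O(|t|^2)$ for some trace-free $g$. Define $\gamma$ with this $g$, so that $\gamma^\dagger=\bar\eta(\theta^*)-\frac12D'g^*$ by \eqref{dag}. Proposition~\ref{key} shows that $\sigma(t)$ has coordinate $ta+\bar tb+O(|t|^2)$, where
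\begin{equation}\label{ab}
a=-\half D'g+\half D''g,\qquad b=\gamma^\dagger+\half D''g^*.
\end{equation}
The last term of each is a gauge term. Dropping it from $a$ gives (i).

The cocycle conditions \eqref{cocycle} now read
$$D''D'g=-2\,\p(\eta(\theta)),\qquad D''\gamma^\dagger=0.$$
The first is \eqref{pde}. By \eqref{ker}, the other solutions arise by adding flat endomorphisms, which changes neither $D'g$ nor $D''g$.

The second says that $\gamma^\dagger$ is $D''$-closed, as $\gamma$ is. By \eqref{dag}, both forms are then $D'$-closed too. So they are the harmonic representatives of $[b]$ and $[\eta(\theta)]$ respectively, which is (ii).
\end{proof}

Orthogonality to the flat endomorphisms singles out one solution. In the stable case the flat endomorphisms are the scalars. This proves Theorem~\ref{thmA}.

\begin{remark}
Written out, $D''\gamma^\dagger=0$ is the companion equation of \cite{HSZ},
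$$\db\p g^*+[\theta,[\theta^*,g^*]]=2\,\db(\bar\eta(\theta^*)).$$
The uniqueness of $g$ refers to the chosen representative $\eta$. Replacing $\eta$ by $\eta+\db\xi$ replaces $g$ by $g+2\theta(\xi)$, up to a flat endomorphism, and leaves $\gamma$ unchanged.
\end{remark}

\subsection{Isomonodromic deformation of a nilpotent Higgs bundle}
We identify the $(1,0)$-forms of $X_0$ and $X_t$ by $1-\mu_t$, as in \eqref{coord}.

\begin{theorem}\label{main2}
If $\theta$ is nilpotent and $\Phi^{0,1}_{KS}(\p/\p t)\ne0$, then $\tr(\theta_t^2)=tq_1+\bar tq_2+O(|t|^2)$ with $q_2\neq0$. If moreover $\sigma(0)$ is graded, then $q_1=0$, and $\theta_t$ is non-nilpotent for all small $t\neq0$.
\end{theorem}

\begin{proof}
We have $\tr(\theta^2)=0$, and $\tr(\theta[\theta,v])=0$ for every endomorphism $v$. So \eqref{coord} and \eqref{ab} give the expansion, with the quadratic differentials
$$q_1=-\tr(\theta\,\p g),\qquad q_2=2\tr\big(\theta\,(\gamma^\dagger)^{1,0}\big).$$
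Since $D''\gamma^\dagger=0$, formula \eqref{stokes} yields
\begin{equation}\label{levi}
\|\gamma\|^2=i\int\tr\big(\gamma^\dagger\wedge(\eta(\theta)-\half D''g)\big)=i\int\tr\big(\gamma^\dagger\wedge\eta(\theta)\big)=\frac i2\int q_2\eta,
\end{equation}
where $q_2\eta$ denotes $(q_2)_{zz}\,\eta^z_{\bar z}\,dz\wedge d\bar z$. The hypothesis and Theorem~\ref{main1}(ii) give $\gamma\ne0$. Hence $q_2\neq0$.

In the graded case $h_0$ can be chosen so that the $E^p$ are orthogonal \cite[\S4]{Sim92}. Then $\p$ and $\db$ have degree $0$, while $\theta$ and $\theta^*$ have degrees $-1$ and $1$. The operator on the left of \eqref{pde} preserves degrees, and the right side has degree $-1$. We may therefore replace $g$ by its component of degree $-1$. Then $\theta\,\p g$ has degree $-2$, so $q_1=0$. Thus $\tr(\theta_t^2)=\bar tq_2+O(|t|^2)$ is non-zero for all small $t\ne0$.
\end{proof}

\begin{remark}\label{last}
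1. Up to a constant, $\tr(\theta_t^2)$ is the $(1,0)$-differential of the energy on Teichm\"uller space. So \eqref{levi} is in essence the formula for the Levi form of the energy in \cite{Tos} and \cite[Theorem C]{CTW}, which refines Toledo's plurisubharmonicity theorem \cite{Tol}. The pairing of a variation of $\theta$ with $\eta(\theta)$ also appears in \cite{Tos}.

2. For a general nilpotent $\theta$, the real-linear map $t\mapsto tq_1+\bar tq_2$ is non-zero, so it vanishes on at most one real line. Along every ray outside that line, $\theta_t$ is non-nilpotent for small $t\neq0$. We make no claim along the exceptional line.
\end{remark}

\end{document}
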